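\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}[example]{Remark}
\numberwithin{equation}{section}

\title[Monomial ideals of Artin-Schelter regular algebras]{Monomial ideals of three dimensional Artin-Schelter regular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum projective planes, monomial ideals, Hilbert series, Betti numbers}
\subjclass[2020]{Primary 16S38, 16E65, 16D25}

\begin{document}

\begin{abstract}
De Naeghel and Van den Bergh showed that Castelnuovo polynomials classify the Hilbert series of normalized torsion free rank one modules of projective dimension at most one over a three dimensional Koszul Artin-Schelter regular algebra. We give a short proof of this theorem and of its refinement for Betti numbers in arbitrary rank. In place of their general position argument on a curve we write down explicit right ideals, which behave like monomial ideals in two commuting variables. In particular every admissible Hilbert series is that of a right ideal, with no shift of grading.
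\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $k$ be an algebraically closed field and consider first the polynomial ring $A=k[x,y,z]$. The Hilbert series of the saturated ideals of length $n$ subschemes of $\PP^2$ have a classical description \cite{Davis,GMR,GP}. They are the series
\begin{equation}\label{eq:series}
\frac{1}{(1-t)^3}-\frac{s(t)}{1-t}
\end{equation}
in which $s(t)=\sum_l s_lt^l\in\ZZ[t]$ is a \emph{Castelnuovo polynomial of weight $n$}. This means that $s(1)=n$ and that there is an integer $\sigma\ge0$ with
\begin{equation}\label{eq:cast}
s_l=l+1\quad(0\le l<\sigma),\qquad \sigma\ge s_\sigma\ge s_{\sigma+1}\ge\cdots\ge0.
\end{equation}
To realize all these series it is enough to use ideals generated by monomials in $x$ and $y$.

\begin{example}\label{ex:comm}
Both $(y^2,x^2)$ and $(y^3,xy,x^2)$ have Castelnuovo polynomial $1+2t+t^2$. Their minimal resolutions are, in this order,
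\begin{gather*}
0\to A(-4)\to A(-2)^2\to I\to0,\\
0\to A(-3)\oplus A(-4)\to A(-2)^2\oplus A(-3)\to I\to0.
\end{gather*}
\end{example}

Now let $A$ be any three dimensional Koszul Artin-Schelter regular algebra (see \S\ref{sec:AS}), with associated quantum plane $\PP^2_q$. The objects of the Hilbert scheme $\Hilb_n(\PP^2_q)$ of Nevins and Stafford \cite{NS} are the torsion free graded $A$-modules $I$ of projective dimension at most one for which
\[
\dim_kA_m-\dim_kI_m=n\qquad(m\gg0).
\]
The purpose of this note is to give a simple proof of the main theorem of De Naeghel and Van den Bergh \cite{DV}. We keep the letters by which the theorems are known in that paper.

\begin{theoremA}
Formula \eqref{eq:series} defines a bijection from the Castelnuovo polynomials of weight $n$ onto the Hilbert series of the objects of $\Hilb_n(\PP^2_q)$. Moreover each of these series is attained by an object which is a graded right ideal of $A$.
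\end{theoremA}

The last sentence is not part of the statement in \cite{DV}, but it comes with our proof. The same method gives their finer result on Betti numbers. We say that $M$ has \emph{Betti numbers} $(a_i),(b_i)$ if its minimal resolution is
\begin{equation}\label{eq:res}
0\to\bigoplus_iA(-i)^{b_i}\to\bigoplus_iA(-i)^{a_i}\to M\to0.
\end{equation}
Its Hilbert series is then $\sum_i(a_i-b_i)t^i/(1-t)^3$.

\begin{theoremC}
Let $q(t)=\sum_{i\ge\sigma}q_it^i\in\ZZ[t^{-1},t]$ with $q_\sigma\ne0$, and put $p_l=\sum_{i\le l}q_i$. Let $(a_i)$ be a finitely supported sequence of integers and put $b_i=a_i-q_i$. A torsion free graded $A$-module with Betti numbers $(a_i),(b_i)$ exists if and only if
\begin{enumerate}
\item $a_l=0$ for $l<\sigma$;
\item $a_\sigma=q_\sigma>0$;
\item $\max(q_l,0)\le a_l<p_l$ for $l>\sigma$.
\end{enumerate}
\end{theoremC}

In both theorems the numerical restrictions come from a count of ranks, and the difficulty is existence. In \cite{DV} the module is obtained, following the commutative model \cite{CGO}, as the cokernel of a general bidiagonal matrix, and one has to prove that it is torsion free. That proof uses the point scheme of $A$, a normal element whose quotient is the twisted homogeneous coordinate ring of a curve, the equivalence between tails of modules over this ring and sheaves on the curve, the vanishing of $\Ext^1(-,A)$ in GK-dimension at most one, and a dimension count for a degeneracy locus. The same approach was later applied to cubic algebras in \cite{DM}. We know of no other proof.

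Our argument uses none of these steps. We show by linear algebra that there are linear forms $x_i,y_i\in A_1$ ($i\ge0$) with
\begin{equation}\label{eq:xy}
x_iy_{i+1}=y_ix_{i+1}\ne0,\qquad x_iA\cap y_iA=x_iy_{i+1}A.
\end{equation}
Thus $x$ and $y$ commute, provided that every letter of a word is indexed by its position. This allows us to copy any monomial ideal of $k[x,y]$ into $A$. For instance the ideals of Example \ref{ex:comm} become
\[
y_0y_1A+x_0x_1A\qquad\text{and}\qquad y_0y_1y_2A+x_0y_1A+x_0x_1A.
\]
The copy is torsion free because it lies in $A$, and the second half of \eqref{eq:xy} shows that it has the same Betti numbers as the original.

\begin{remark}
Several ingredients have appeared before. The rank count in \S\ref{sec:nec} is the one of \cite{DV}, where it is traced to \cite{Aj,ATV2}. Lemma \ref{lem:short} expresses known facts about point modules \cite{ATV1}, \cite[\S6]{ATV2}, namely the modules $A/(x_iA+y_iA)$. For generic Sklyanin algebras Rogalski \cite[\S4]{Ro} states such facts in terms of two-dimensional spaces of linear forms, and he studies products of these spaces. We prove the lemma directly from the resolution of $k$. Right ideals whose quotients are filtered by shifted point modules also occur in the theory of non-commutative blowing up, see \cite[\S4]{RSS}. Letting generators depend on their position is the familiar device of $\ZZ$-algebras \cite{BP}, and Proposition \ref{prop:stair} is modelled on the staircase resolution over $k[x,y]$ \cite[\S3.1]{MS}. What we add is the observation that the staircase resolution can be carried over to $A$, and that this proves Theorems A and C.
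\end{remark}

\begin{remark}
The construction in \cite{DV} has the extra merit of giving reflexive modules when $A$ is elliptic and its automorphism has infinite order. Ours does not give this. We also do not revisit the connectedness of $\Hilb_n(\PP^2_q)$, which is Theorem B of \cite{DV} and is obtained there as an application of Theorem A.
\end{remark}

\section{Notations and conventions}

The field $k$ is algebraically closed, of any characteristic. Modules are finitely generated graded right modules, maps have degree zero, and $M(c)_i=M_{c+i}$. Elements of free right modules are columns, on which matrices act from the left.

\section{Preliminaries}

\subsection{Three dimensional Artin-Schelter regular algebras}\label{sec:AS}
From here on $A$ is a three dimensional Koszul Artin-Schelter regular algebra. It is a connected graded $k$-algebra with the following standard properties \cite{AS,ATV1,ATV2}. They are the starting point of \cite{DV} as well, and they are the only facts about $A$ which we quote.
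\begin{enumerate}
\item[(a)] $A$ is a noetherian domain.
\item[(b)] The trivial module has a minimal resolution
\[
0\to A(-3)\xrightarrow{\ w\ }A(-2)^3\xrightarrow{\ Q\ }A(-1)^3\xrightarrow{(x\ y\ z)}A\to k\to0.
\]
\item[(c)] The graded space $\underline{\Ext}^i_A(k,A)$ is zero for $i\ne3$ and has dimension one for $i=3$.
\end{enumerate}

Let $R=\ker(A_1\otimes A_1\to A_2)$ be the space of quadratic relations. In (b) we may take for $x,y,z$ any basis of $A_1$. If we identify $(f,g,h)^T\in A_1^3$ with $x\otimes f+y\otimes g+z\otimes h$, then the columns of $Q$ are a basis of $R$. By a change of basis in $A(-2)^3$ we may prescribe this basis too.

The rows of $Q$ also give relations. Write $w=(w_1,w_2,w_3)^T$. For every non-zero row $\xi\in k^3$ we have
\begin{equation}\label{eq:rows}
0\ne\sum_{j=1}^3(\xi Q)_j\otimes w_j\in R.
\end{equation}
Indeed, this tensor lies in $R$ because $Qw=0$. To see that it is non-zero, apply $\underline{\Hom}_A(-,A)$ to the resolution. By (c) the resulting complex
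\[
0\to A\to A(1)^3\xrightarrow{\ \cdot Q\ }A(2)^3\xrightarrow{\ \cdot w\ }A(3)
\]
is exact and its last map has cokernel $k(3)$. In degree $-1$ this shows that $\xi Q\ne0$, and in degree $-2$ it shows that $w_1,w_2,w_3$ is a basis of $A_1$.

\subsection{Hilbert series and rank}
Put $h_M(t)=\sum_i(\dim_kM_i)t^i$. By (b) we have $h_A(t)=(1-t)^{-3}$, and every module has a finite free resolution. So $h_M(t)=q_M(t)/(1-t)^3$ with $q_M(t)\in\ZZ[t^{-1},t]$. The integer $q_M(1)=\lim_m 2\dim_kM_m/m^2$ is the \emph{rank} of $M$. It is non-negative and additive on short exact sequences.

A module is \emph{torsion free} if all its non-zero submodules have positive rank. Submodules of free modules are torsion free, since by (a) each of their non-zero homogeneous elements generates a shifted copy of $A$.

\section{Proof of Theorem C}

\subsection{Relations with two terms}
A \emph{short relation} is a non-zero element of $R$ written in the form $x\otimes y'-y\otimes x'$. As $A$ is a domain, $R$ contains no tensor of rank one. Hence in a short relation $x,y$ are linearly independent, and so are $x',y'$.

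\begin{lemma}\label{lem:short}
Short relations exist, and every short relation $x\otimes y'-y\otimes x'$ has the following properties.
\begin{enumerate}
\item There is a short relation of the form $x'\otimes y''-y'\otimes x''$.
\item If $f,g\in A_d$ and $xf=yg$, then $f=y'e$ and $g=x'e$ for some $e\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
View $R$ as a three dimensional space of $3\times3$ matrices. Since $k$ is algebraically closed, the determinant vanishes on some non-zero element of $R$. That element has rank at most two, so it is a short relation.

Now let $x\otimes y'-y\otimes x'$ be any short relation. Extend $x,y$ to a basis $x,y,z$ of $A_1$ and take the given relation as the first basis vector of $R$. Then
\[
Q=\begin{pmatrix}y'&*&*\\-x'&*&*\\0&\bar x&-\bar y\end{pmatrix}
\]
for certain $\bar x,\bar y\in A_1$.

(1) The space $W=kx'+ky'$ has codimension one in $A_1$ and contains the entries of the first column of $Q$. Asking that all entries of $\xi Q$ lie in $W$ therefore imposes at most two linear conditions on $\xi\in k^3$. For a non-zero solution $\xi$, \eqref{eq:rows} is a non-zero relation in $W\otimes A_1$, as required.

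(2) We use induction on $d$, for all short relations at once. The case $d<0$ is trivial. If $xf=yg$, then by (b) we have $(f,-g,0)^T=Qc$ for some $c=(c_1,c_2,c_3)^T\in A_{d-1}^3$. The last row reads $\bar xc_2=\bar yc_3$. But $\bar x\otimes w_2-\bar y\otimes w_3$ is a short relation, by \eqref{eq:rows} with $\xi=(0,0,1)$. By induction $c_2=w_2e'$ and $c_3=w_3e'$ for some $e'\in A$. Hence $c-we'=(e,0,0)^T$ for some $e\in A$, and
\[
(f,-g,0)^T=Q(c-we')=(y'e,-x'e,0)^T.\qedhere
\]
\end{proof}

\subsection{Monomial ideals}
Applying Lemma \ref{lem:short}(1) repeatedly, we choose $x_i,y_i\in A_1$ such that $x_i\otimes y_{i+1}-y_i\otimes x_{i+1}$ is a short relation for all $i\ge0$. By Lemma \ref{lem:short}(2) these elements satisfy \eqref{eq:xy}.

Consider a product $z_0z_1\cdots z_{d-1}$ with $z_l\in\{x_l,y_l\}$. By \eqref{eq:xy} it is unchanged when two adjacent letters $x$ and $y$ trade places. It therefore depends only on the number $i$ of letters $x$ and the number $j$ of letters $y$. We denote it by $m_{i,j}$, with $m_{0,0}=1$, and we put
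\[
J(i,j)=m_{i,j}A\cong A(-i-j).
\]
Since $m_{i+1,j}=m_{i,j}x_{i+j}$ and $m_{i,j+1}=m_{i,j}y_{i+j}$, the right ideals $J(i,j)$ decrease in both arguments. Left multiplication by $m_{i,j}$ is injective, so \eqref{eq:xy} gives
\begin{equation}\label{eq:square}
J(i+1,j)\cap J(i,j+1)=m_{i,j}(x_{i+j}A\cap y_{i+j}A)=J(i+1,j+1).
\end{equation}

\begin{lemma}\label{lem:lcm}
For all $i,j\ge0$ we have $J(i,0)\cap J(0,j)=J(i,j)$.
\end{lemma}

\begin{proof}
The inclusion $\supset$ is clear, and so is the case $ij=0$. Otherwise, by induction on $i+j$, the left hand side lies in both $J(i,j-1)$ and $J(i-1,j)$. Their intersection is $J(i,j)$ by \eqref{eq:square}.
\end{proof}

\begin{proposition}\label{prop:stair}
Let $0\le u_0<\cdots<u_r$ and $v_0>\cdots>v_r\ge0$ be integers. The right ideal $I=\sum_{\alpha=0}^rJ(u_\alpha,v_\alpha)$ has the minimal resolution
\[
0\to\bigoplus_{\alpha=1}^rA(-u_\alpha-v_{\alpha-1})\to\bigoplus_{\alpha=0}^rA(-u_\alpha-v_\alpha)\to I\to0.
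\]
\end{proposition}

\begin{proof}
Consider the maps
\[
\bigoplus_{\alpha=1}^rJ(u_\alpha,v_{\alpha-1})\xrightarrow{\ \delta\ }\bigoplus_{\alpha=0}^rJ(u_\alpha,v_\alpha)\xrightarrow{\ \Sigma\ }I,
\]
where $\Sigma$ is the sum and $\delta(g_1,\dots,g_r)=(g_1,\,g_2-g_1,\,\dots,\,g_r-g_{r-1},\,-g_r)$. Then $\delta$ is injective, $\Sigma$ is surjective and $\Sigma\delta=0$. If $(f_0,\dots,f_r)\in\ker\Sigma$, then for $1\le\alpha\le r$ the element
\[
g_\alpha=f_0+\cdots+f_{\alpha-1}=-(f_\alpha+\cdots+f_r)
\]
lies in $J(0,v_{\alpha-1})\cap J(u_\alpha,0)$, which is $J(u_\alpha,v_{\alpha-1})$ by Lemma \ref{lem:lcm}. As $\delta(g_1,\dots,g_r)=(f_0,\dots,f_r)$, we have a free resolution of $I$. It is minimal because the non-zero entries in the matrix of $\delta$ have the positive degrees $u_\alpha-u_{\alpha-1}$ and $v_{\alpha-1}-v_\alpha$.
\end{proof}

\subsection{Necessity of the conditions in Theorem C}\label{sec:nec}
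Note first that
\begin{equation}\label{eq:p}
p_l-a_l=\sum_{i<l}a_i-\sum_{i\le l}b_i.
\end{equation}
Let $M$ be torsion free with minimal resolution \eqref{eq:res}. It is non-zero since $q(t)\ne0$. Let $\tau$ be the least index with $a_\tau\ne0$. By minimality, \eqref{eq:res} restricts for each $l$ to a complex
\[
\bigoplus_{i\le l}A(-i)^{b_i}\hookrightarrow\bigoplus_{i<l}A(-i)^{a_i}\to M.
\]
For $l=\tau$ the middle term vanishes, so $b_i=0$ for $i\le\tau$. Hence $\tau=\sigma$, and (1) and (2) hold. For $l>\sigma$ the image of the second map is non-zero, so it has positive rank. This image is a quotient of the cokernel of the first map, whose rank is \eqref{eq:p}. Thus $a_l<p_l$. The other inequality in (3) just says that $a_l,b_l\ge0$.

\subsection{Sufficiency of the conditions in Theorem C}\label{sec:suf}
Assume (1)--(3). Then all $a_i,b_i$ are non-negative, $a_\sigma>0$, and $b_i=0$ for $i\le\sigma$. Let $d_0\le\cdots\le d_m$ be the list in which each integer $i$ occurs $a_i$ times, and let $e_1\le\cdots\le e_r$ be the (possibly empty) list in which it occurs $b_i$ times.

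Fix $1\le\alpha\le r$ and take $l=e_\alpha>\sigma$. By (3) and \eqref{eq:p} we have $\sum_{i<l}a_i>\sum_{i\le l}b_i\ge\alpha$. So at least $\alpha+1$ terms of the first list are smaller than $e_\alpha$. It follows that $r\le m$ and $d_{\alpha-1}\le d_\alpha<e_\alpha$. The integers
\[
u_\alpha=\sum_{1\le\beta\le\alpha}(e_\beta-d_{\beta-1}),\qquad v_\alpha=\sum_{\alpha<\beta\le r}(e_\beta-d_\beta)\qquad(0\le\alpha\le r)
\]
therefore satisfy the hypotheses of Proposition \ref{prop:stair}. Let $I$ be the corresponding right ideal. With $c=v_0-d_0$ we have
\[
u_\alpha+v_\alpha=c+d_\alpha,\qquad u_\alpha+v_{\alpha-1}=c+e_\alpha.
\]
Hence
\[
M=I(c)\oplus\bigoplus_{r<\alpha\le m}A(-d_\alpha)
\]
has Betti numbers $(a_i),(b_i)$. It is torsion free, being a submodule of a free module. This proves Theorem C.\qed

\section{Proof of Theorem A}

We only need Proposition \ref{prop:stair} and \S\ref{sec:nec}. Since the series \eqref{eq:series} determines $s(t)$, there are two things to check.

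\subsection{From modules to Castelnuovo polynomials}
Let $I$ be an object of $\Hilb_n(\PP^2_q)$ and put $s(t)=(1-t)(h_A(t)-h_I(t))$. This is a Laurent polynomial with $s(1)=n$, and $h_I(t)$ is given by \eqref{eq:series}. Define $\sigma$ and $p_l$ from $q_I(t)$ as in Theorem C. The identity $(1-t)s(t)=(1-q_I(t))/(1-t)$ says that
\[
s_l-s_{l-1}=\begin{cases}1-p_l&\text{if }l\ge0,\\-p_l&\text{if }l<0.\end{cases}
\]
We have $p_l=0$ for $l<\sigma$, and $p_l\ge1$ for $l\ge\sigma$ by \S\ref{sec:nec}. So $s_{\sigma-1}\ge s_\sigma\ge s_{\sigma+1}\ge\cdots$, and these numbers are non-negative because they are eventually zero. If $\sigma$ were negative we would get $s_\sigma=-p_\sigma<0$. Thus $\sigma\ge0$, and the formula gives $s_l=0$ for $l<0$ and $s_l=l+1$ for $0\le l<\sigma$. This is \eqref{eq:cast}.

\subsection{From Castelnuovo polynomials to right ideals}
Let $s(t)$ be a Castelnuovo polynomial of weight $n$, with $\sigma$ as in \eqref{eq:cast}. For $0\le i<\sigma$ the set $\{l\mid s_l>i\}$ is an interval of integers with least element $i$. Let $\lambda_i$ be its cardinality and put $\lambda_\sigma=0$. Each interval strictly contains the next, so $\lambda_0>\cdots>\lambda_\sigma$. Every $l$ lies in exactly $s_l$ of the intervals, so
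\[
(1-t)s(t)=\sum_{i=0}^{\sigma-1}(t^i-t^{i+\lambda_i}).
\]
Now take the right ideal
\[
I=\sum_{i=0}^{\sigma}J(i,\lambda_i)\subset A.
\]
It is torsion free. By Proposition \ref{prop:stair} it has projective dimension at most one, and
\[
q_I(t)=\sum_{i=0}^{\sigma}t^{i+\lambda_i}-\sum_{i=1}^{\sigma}t^{i+\lambda_{i-1}}
=t^\sigma+(1-t)\sum_{i=0}^{\sigma-1}t^{i+\lambda_i}=1-(1-t)^2s(t).
\]
Thus $h_I(t)$ is the series \eqref{eq:series}. In particular $\dim_kA_m-\dim_kI_m=s(1)=n$ for $m\gg0$, so $I$ is an object of $\Hilb_n(\PP^2_q)$. This proves Theorem A.\qed

\end{document}
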